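\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ppp}{\hfill\rule{.8ex}{.8ex}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\title{A short proof of the surgery theorem for the second H.~Weyl curvature invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Labbi's surgery theorem says that the existence of a metric with positive second H.~Weyl curvature invariant $h_4$ survives surgeries of codimension at least five. We give a short, self-contained proof. We make the Weyl tensor large along the surgery sphere, obtain the neck from one differential equation, and close it with a thin tube. No iterated bending and no isotopy of metrics on the neck is needed. The first step also repairs the original argument, whose neck cannot have positive $h_4$ when a connected sum is formed with a hyperbolic manifold.
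\end{abstract}

\noindent{\bf Mathematics Subject Classification.} 53C21, 53B20, 57R65.
\par\medskip\noindent
{\bf Keywords.} H.~Weyl curvature invariants, Gauss--Bonnet curvature, Weyl tensor, surgery.

\section{Introduction and statement of the results}

For a Riemannian manifold of dimension $n\geq4$, with curvature tensor $R$, Ricci tensor $cR$ and scalar curvature $c^2R$, put
\[
h_4=\|R\|^2-\|cR\|^2+\tfrac14(c^2R)^2 .
\]
This is the second invariant in Weyl's tube formula, also called the second Gauss--Bonnet curvature. Labbi \cite{Lab} studied its positivity in connection with Einstein metrics, for which $h_4\geq0$. Our aim is a simple proof of his main result, Theorem C below. We keep his lettering and refer to the arXiv text of his paper.

Section 2 contains two algebraic identities and two examples. Section 3, which is not needed afterwards, gives a few lines of proof for each of the two preliminary theorems of \cite{Lab}.

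\medskip\noindent
{\bf Theorem A.} {\sl If the $p$-curvature is nonnegative (resp.\ positive) for some $p$ with $n/2\leq p\leq n-2$, then so is $h_4$.}

\medskip\noindent
{\bf Theorem B.} {\sl A compact total space of a Riemannian submersion whose fibers have $h_4>0$ carries a metric with $h_4>0$.}

\medskip
Section 4 is devoted to the main theorem.

\medskip\noindent
{\bf Theorem C.} {\sl Let $X$ be a compact manifold carrying a metric with $h_4>0$. Then every manifold $M$ obtained from $X$ by a surgery of codimension $q\geq5$ carries such a metric. In particular, in dimensions $\geq5$ the class of compact manifolds with this property is closed under connected sums.}

\medskip
The model is the theorem of Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY} on scalar curvature. The proof in \cite{Lab} compares the metric with a connection metric, expands the three terms of $h_4$ on a Gromov--Lawson neck, bends the neck repeatedly, and then standardizes its end by three isotopies and a stretching argument. Here all of this is replaced by one first-order use of the Gauss equation on the neck and another on the handle.

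That proof also has a gap. It follows a straight segment of the bending curve until the curvature of the small normal spheres dominates, without checking the sign of $h_4$ on the way. Since $h_4$ is quadratic, there is a cross term between this curvature and that of $X$, and it can be negative. Example 2 below shows that for a connected sum with a hyperbolic manifold no choice of curve works. The same example violates the inner cone condition in Hoelzel's general surgery theorem \cite{Ho}, so that theorem does not apply either. The new ingredient, Lemma \ref{weyl}, overcomes the cross term by adding Weyl curvature along the surgery sphere.

The other ideas come from earlier work. The neck is a hypersurface of $X\times\mathbb R$ as in \cite{GL}, and our estimate of its curvature is of the kind used in \cite{Ho}. Bending by a differential equation appears in Ebert--Frenck \cite{EF}; see \cite{FHH} for another explicit neck. Viewing the handle as a thin tube around its core is the method of Lawson--Michelsohn \cite{LM} and Gromov \cite[\S1.3]{Gr}. The slow cutoff in Lemma \ref{weyl} is the device behind Gromov's local flexibility lemma, proved by B\"ar--Hanke \cite{BH}. Perturbations that make the Weyl tensor nonzero go back to Aubin \cite{Au}. We use none of these results without proof.

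\section{The second H.~Weyl curvature invariant}

We regard $h_4$ as a quadratic form on the curvature tensors of a Euclidean $n$-space. In an orthonormal basis such a tensor is a symmetric matrix $(R_{IJ})$ indexed by two-element sets $I=\{i<j\}$, and $\|R\|^2=\sum R_{IJ}^2$. The diagonal entries $K_I=R_{ijij}$ are sectional curvatures. The product of two symmetric bilinear forms is
\[
(\alpha\beta)_{ijkl}=\alpha_{ik}\beta_{jl}+\alpha_{jl}\beta_{ik}-\alpha_{il}\beta_{jk}-\alpha_{jk}\beta_{il}.
\]
With this notation, the Gauss equation says that the curvature of a hypersurface with second fundamental form $B$ is the restricted ambient curvature plus $\frac12B^2$. For a subspace $V$, let $g_V$ be the inner product of the orthogonal projections to $V$, and put $R_V=\frac12g_V^2$.

The definition of $h_4$ gives at once
\begin{equation}\label{addW}
h_4(R+W)=h_4(R)+2\langle R,W\rangle+\|W\|^2\qquad\text{if } cW=0 .
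\end{equation}
In a basis diagonalizing $cR$ we have $\|cR\|^2=\sum_{I,J}|I\cap J|K_IK_J$ and $\frac14(c^2R)^2=\sum_{I,J}K_IK_J$. Hence, summing over ordered pairs,
\begin{equation}\label{diag}
h_4(R)=\sum_{I\neq J}R_{IJ}^2+\sum_{I\cap J=\emptyset}K_IK_J .
\end{equation}

\subsection{Examples}
\begin{enumerate}
\item If $\dim V=d$, then $R_V$ is the curvature tensor of $S^d\times\mathbb R^{n-d}$, and (\ref{diag}) gives
\begin{equation}\label{sphere}
h_4(R_V)=\tfrac14d(d-1)(d-2)(d-3),
\end{equation}
which is positive for $d\geq4$. As $h_4(-R)=h_4(R)$, hyperbolic manifolds also have $h_4>0$.

\item For a metric $ds^2+f(s)^2g_{S^{n-1}}$, the matrix $(R_{IJ})$ is diagonal in any orthonormal basis containing $\partial_s$. The planes tangent to the spheres have curvature $K=(1-f'^2)/f^2$. Where $K=0$, all the sets $I$ with $K_I\neq0$ share an index, so $h_4=0$ by (\ref{diag}). Now $K=-1$ in hyperbolic space and $K>0$ on a cylinder. Therefore $h_4$ vanishes somewhere on {\sl every} rotationally symmetric neck joining the two. Likewise $h_4(R+R_V)=0$ when $R$ is hyperbolic and $V$ is a hyperplane.
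\end{enumerate}

\section{Proof of Theorems A and B}

{\bf Proof of Theorem A.} The $p$-curvature of a $p$-plane is the sum $\sum_{i,j}R_{ijij}$ over an orthonormal basis of its orthogonal complement. Put $d=n-p$, so that $2\leq d\leq n/2$, and use the basis of (\ref{diag}). For a set $P$ of $d$ indices, $K(P)=\sum_{I\subset P}K_I$ is half of a $p$-curvature. The sum of $K(P)K(P')$ over disjoint $P,P'$ contains every product $K_IK_J$ with $I\cap J=\emptyset$ the same positive number of times. So the last sum in (\ref{diag}) is nonnegative (resp.\ positive). \ppp

\medskip\noindent
{\bf Remark.} Theorem A of \cite{Lab} also asserts that, under its hypothesis, $h_4$ vanishes only for flat metrics. This clause is false, as $S^3\times T^{n-3}$ shows by (\ref{sphere}).

\medskip\noindent
{\bf Proof of Theorem B.} Multiply the metric by $t^{-2}$ on the horizontal spaces. Take local coordinates $(y,z)$ in which the submersion is $(y,z)\mapsto y$, and substitute $y=y_0+ty'$. As $t\to0$, the metric converges in $C^2$, locally uniformly in $(y_0,z)$, to the product of the fiber over $y_0$ with a flat space. This product has the same $h_4$ as the fiber, and compactness finishes the proof. \ppp

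\section{Proof of Theorem C}

Let $g$ be a metric on $X$ with $h_4>0$. Let $S=S^m$ be the surgery sphere, so that $n=m+q$, and let $N_p$ be its normal space at $p$. The normal exponential map and an orthonormal normal frame identify a neighborhood of $S$ with $S\times D^q$, where $D^q$ is a small disc. By uniqueness of tubular neighborhoods, we may take this to be the embedding that defines the surgery. Write $x=(x_1,\dots,x_q)\in D^q$ and $r=|x|$.

\subsection{Adding Weyl curvature}

\begin{lemma}\label{weyl}
The metric can be changed near $S$, keeping $h_4>0$, so that
\begin{equation}\label{ray}
h_4(R_p+aR_V)>0
\end{equation}
for all $p\in S$, all hyperplanes $V\subset N_p$ and all $a\geq0$.
\end{lemma}

\noindent{\bf Proof.} For $\omega\in T_p^*X$ orthogonal to $dx_1,dx_2,dx_3$, put
\[
\alpha=dx_1^2-dx_2^2,\qquad \beta=dx_3\otimes\omega+\omega\otimes dx_3,\qquad W_\omega=\alpha\beta .
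\]
The forms $\alpha,\beta$ are trace free and are supported on orthogonal subspaces. Thus
\[
cW_\omega=(\tr\alpha)\beta+(\tr\beta)\alpha-\alpha\circ\beta-\beta\circ\alpha=0 .
\]
For the same reason the restriction $W'$ of $W_\omega$ to $N_p$ has $cW'=0$. If $\nu\in N_p$ is a unit normal to $V$, it follows that
\begin{equation}\label{orth}
\langle W_\omega,R_V\rangle=\tfrac12c^2W'-cW'(\nu,\nu)=0 .
\end{equation}

Since $W_\omega(\partial_1,\partial_3,\partial_1,\cdot)=\omega$, the tensors $W_\omega$ form a vector bundle of rank $n-3>m$ over $S$. Let $w$ be the orthogonal projection of $R|_S$ to this bundle, and fix $\kappa>0$ with $\kappa^2<\min_Sh_4(R)$. The rank exceeds $\dim S$, so by general position there is a smooth nowhere vanishing section $W=W_\omega$ with $\|W-w\|\leq\kappa$. Then $\langle R,W\rangle=\langle w,W\rangle\geq-\kappa\|W\|$. By (\ref{addW}) and (\ref{orth}), for $s\geq0$,
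\begin{equation}\label{square}
h_4(R_p+sW_p+aR_V)\geq h_4(R_p+aR_V)+(s\|W_p\|-\kappa)^2-\kappa^2 .
\end{equation}
For $a=0$ the right side is positive for every $s\geq0$. Moreover, $h_4(R_p+aR_V)$ is a quadratic polynomial in $a$ with bounded coefficients, and its leading coefficient is a positive constant by (\ref{sphere}), because $q-1\geq4$. So it is bounded below uniformly in $p,V,a$. We can therefore fix $s=s_0$ so large that the right side of (\ref{square}) is positive for all $p,V,a$.

It remains to realize $R+s_0W$ along $S$. Extend $\beta$ smoothly to a symmetric tensor near $S$, and put $\gamma=(x_2^2-x_1^2)\beta$. In local coordinates,
\[
R_{ijkl}=\tfrac12\bigl(\partial_j\partial_kg_{il}+\partial_i\partial_lg_{jk}-\partial_i\partial_kg_{jl}-\partial_j\partial_lg_{ik}\bigr)+(\text{terms in }g,\partial g).
\]
Along $S$ we have $\gamma=0$, $\partial\gamma=0$ and $\partial_i\partial_k\gamma_{jl}=-2\alpha_{ik}\beta_{jl}$. Hence $g+s\gamma$ has curvature $R+sW$ there.

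Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. For small $\delta>0$, put
\[
\varphi(r)=s_0\,\chi(r^\delta),\qquad \tilde g=g+\varphi(r)\gamma .
\]
Then $\varphi=s_0$ near $r=0$, $\varphi=0$ for $r\geq\delta$, and $|r\varphi'|+|r^2\varphi''|=O(\delta)$. Also $\gamma=O(r^2)$ and $\partial\gamma=O(r)$. So, in finitely many fixed charts, the $2$-jet of $\tilde g$ at a point $(p,x)$ with $r\leq\delta$ is within $O(\delta)$ of the $2$-jet of $g+s\gamma$ at $(p,0)$, where $s=\varphi(r)\in[0,s_0]$. The latter jets range over a compact set, on which $h_4>0$ by (\ref{square}) with $a=0$. Thus $\tilde g$ is a metric with $h_4>0$ when $\delta$ is small. Along $S$ it agrees with $g$ and has curvature $R+s_0W$, so it satisfies (\ref{ray}). \ppp

\subsection{The neck}

From now on $g$ satisfies (\ref{ray}), and the coordinates on $S\times D^q$ are chosen anew for this metric. The tensors $(R_p+aR_V)/(1+a)$ and their limits $R_V$ form a compact set on which $h_4>0$. Hence there is $\eta>0$ such that, for all $p,V,a$ and all curvature tensors $T$ on $T_pX$,
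\begin{equation}\label{room}
\|T-R_p-aR_V\|\leq\eta(1+a)\quad\Longrightarrow\quad h_4(T)>0 .
\end{equation}

Identify $T_{(p,x)}X$ with $T_pX$ by radial parallel transport, and let $V=x^\perp\subset N_p$. The function $r^2/2$ is smooth, and its Hessian $dr^2+r\Hess r$ equals $g_{N_p}$ at $p$. Therefore
\begin{equation}\label{tube}
\Hess r=r^{-1}g_V+O(1),\qquad \Hess r(\partial_r,\cdot)=0 .
\end{equation}
The only property of the coordinates used here is the Gauss lemma, $g(\partial_r,\cdot)=dr$.

Fix a smooth $\rho:\mathbb R\to[0,1]$ equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. For a new small parameter $\delta\in(0,1)$, let $f$ solve
\begin{equation}\label{ode}
ff''=\delta\rho\,(1+f'^2),\qquad f=1\ \text{ for } t\leq0 .
\end{equation}
The solution is convex and nondecreasing, and $(\log(1+f'^2))'=2\delta\rho\,(\log f)'$. So $1+f'^2\leq f^2$, and $f$ exists for all $t$. For $t\geq1$ we have $f'>0$ and $1+f'^2=Cf^{2\delta}$ with a constant $C>0$. By convexity, $f\to\infty$.

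For $0<\varepsilon<\delta/f(1)$, put $F(t)=\varepsilon f(t/\varepsilon)$ and consider the hypersurface
\[
\Sigma=\{\,r=F(t),\ r\leq2\delta\,\}\subset X\times\mathbb R .
\]
For $t\leq0$ it is the cylinder $\{r=\varepsilon\}\times(-\infty,0]$. We claim that $\Sigma$ has $h_4>0$ if $\delta$ is small, whatever $\varepsilon$ is.

Put $\lambda=\sqrt{1+F'^2}$ and $b=1/(r\lambda)$. The tangent space of $\Sigma$ is the orthogonal sum of $\partial_r^\perp\subset TX$ and the line spanned by $\tau=(F'\partial_r+\partial_t)/\lambda$. Identify it isometrically with $T_pX$ by sending $\tau$ to $\partial_r$. The second fundamental form $B$ is the restriction of $\lambda^{-1}(\Hess r-F''dt^2)$. By (\ref{tube}), the first term is $b\,(g_V+O(r))$. The second term is nonzero only on $(\tau,\tau)$, where by (\ref{ode}) its size is $F''/\lambda^3\leq\delta b$. Thus
\[
B=b\,(g_V+O(\delta)).
\]
The projection $T\Sigma\to TX$ differs from our identification only by the factor $F'/\lambda$ on $\tau$, and $0\leq1-F'/\lambda\leq\lambda^{-2}=r^2b^2$. So the restricted ambient curvature is $R_p+O(r)+O(r^2b^2)$. The Gauss equation now gives
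\[
R^\Sigma=R_p+b^2R_V+O(\delta)(1+b^2),
\]
with constants independent of $\delta$ and $\varepsilon$. The claim follows from (\ref{room}). We fix such a $\delta$.

Over the shell $\delta\leq r\leq2\delta$, the hypersurface is a graph $t=t_\varepsilon+u_\varepsilon(r)$, where $t_\varepsilon$ is constant and
\[
u_\varepsilon(2\delta)=0,\qquad u_\varepsilon'(r)=1/F'=\bigl(C(r/\varepsilon)^{2\delta}-1\bigr)^{-1/2}.
\]
Hence $u_\varepsilon\to0$ in $C^\infty[\delta,2\delta]$ as $\varepsilon\to0$. Multiply $u_\varepsilon$ by a fixed cutoff equal to $1$ near $\delta$ and to $0$ near $2\delta$, and continue the graph by the slice $t=t_\varepsilon$ over the rest of $X$. The induced metric on the shell tends to $g$ in $C^2$, so it has $h_4>0$ for small $\varepsilon$. We have obtained a metric with $h_4>0$ on $X\setminus\{r<\varepsilon\}$ with the half cylinder $\{r=\varepsilon\}\times(-\infty,0]$ attached.

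\subsection{The handle}

Identify a collar in $D^{m+1}$ with $S\times[-1,0]$, the boundary being $t=0$. Let $\theta:D^{m+1}\to[0,1]$ be smooth, supported in the collar and equal to $1$ near the boundary. On $D^{m+1}\times D^q$ put
\[
G=\theta\,(g+dt^2)+(1-\theta)\,G_{\rm Eucl}.
\]
This metric does not depend on $\varepsilon$. Both metrics being averaged satisfy the Gauss lemma, so $G(\partial_r,\cdot)=dr$, and (\ref{tube}) holds around the core $D^{m+1}\times\{0\}$. By the Gauss equation, the hypersurface
\[
\{r=\varepsilon\}=D^{m+1}\times S^{q-1}
\]
has curvature $\varepsilon^{-2}(R_V+O(\varepsilon))$, where $\dim V=q-1\geq4$. By (\ref{sphere}), it has $h_4>0$ for small $\varepsilon$.

Near its boundary this hypersurface coincides, with its metric, with the half cylinder near $t=0$. Replacing the half cylinder by it gives a smooth metric with $h_4>0$ on
\[
\bigl(X\setminus\{r<\varepsilon\}\bigr)\cup_{S^m\times S^{q-1}}\bigl(D^{m+1}\times S^{q-1}\bigr)=M .
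\]
A connected sum is the case $m=0$, $q=n$, with $X$ the disjoint union of the two summands. Theorem C is proved. \ppp

\medskip\noindent
{\bf Remark.} The metric is unchanged outside an arbitrarily small neighborhood of $S$.

\medskip
Labbi's application to fundamental groups follows as in \cite{Lab}.

\begin{corollary}
For $n\geq6$, every finitely presented group is the fundamental group of a closed $n$-manifold with $h_4>0$.
\end{corollary}

\noindent{\bf Proof.} By (\ref{sphere}) and Theorem C, the connected sum of $S^n$ with one copy of $S^1\times S^{n-1}$ for each generator carries a metric with $h_4>0$. It is orientable, so the relators are represented by disjoint embedded circles with trivial normal bundles. Surgeries on these circles have codimension $n-1\geq5$ and produce the required group. \ppp

\begin{thebibliography}{99}
\bibitem{Au} T.~Aubin, {\sl M\'etriques riemanniennes et courbure}, J. Differential Geom. 4 (1970), 383--424.
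\bibitem{BH} C.~B\"ar and B.~Hanke, {\sl Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022); arXiv:1809.05703.
\bibitem{EF} J.~Ebert and G.~Frenck, {\sl The Gromov--Lawson--Chernysh surgery theorem}, arXiv:1807.06311.
\bibitem{FHH} G.~Frenck, B.~Hanke and S.~Hirsch, {\sl Surgery and total mean curvature}, arXiv:2601.10617.
\bibitem{Gr} M.~Gromov, {\sl Four lectures on scalar curvature}, arXiv:1908.10612.
\bibitem{GL} M.~Gromov and H.~B.~Lawson, {\sl The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.
\bibitem{Ho} S.~Hoelzel, {\sl Surgery stable curvature conditions}, Math. Ann. 365 (2016); arXiv:1303.6531.
\bibitem{Lab} M.-L.~Labbi, {\sl Manifolds with positive second H.~Weyl curvature invariant}, arXiv:math/0403286. Journal version: {\sl Manifolds with positive second Gauss--Bonnet curvature}, Pacific J. Math. 227 (2006), 295--310.
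\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, {\sl Embedding and surrounding with positive mean curvature}, Invent. Math. 77 (1984), 399--419.
\bibitem{SY} R.~Schoen and S.-T.~Yau, {\sl On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.
\end{thebibliography}

\end{document}
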